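\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cj}[2]{{}^{#1}#2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{All of them in class $C^1$:\\ on the distortion of parabolic diffeomorphisms\\ of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We prove that every $C^1$ diffeomorphism of the interval whose fixed points are parabolic is a distortion element of $\Diff^1_+([0,1])$. This answers a question of Eynard-Bontemps and Navas, who had proved it for a dense set. We also find the rate of distortion: for a nondecreasing sequence $(L_n)$, the word-length of $f^n$ is $o(L_n)$ in some finitely generated subgroup if and only if $\|\log Df^n\|_\infty=o(L_n)$. The analogous question in higher regularity has the opposite answer: for each finite $\ell\ge2$, there is a $C^\ell$ diffeomorphism with vanishing asymptotic variation that is distorted in class $C^{\ell-1}$ but not in class $C^\ell$.

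\medskip
\noindent{\bf Keywords:} Diffeomorphism, distortion element, parabolic germ, commutator, asymptotic variation.

\medskip
\noindent{\bf MSC 2020:} 37C85, 37E05, 20F65, 57M60.

\section{Introduction}

The subject of this paper is the following problem.

\medskip
\noindent{\bf General Question:} Given a diffeomorphism $f$ of the interval, how short can its powers be made as words in finitely many diffeomorphisms of the same regularity?
\medskip

All diffeomorphisms below preserve orientation, unless they are used as charts. An element $f$ of a group is \emph{distorted} if it lies in the subgroup generated by a finite set $S$ and the word-length $|f^n|_S$ is $o(n)$. When the group is $\Diff^\ell_+([0,1])$, we say that $f$ is \emph{$C^\ell$-distorted}.

The chain rule bounds $\|\log Df^n\|_\infty$ by a constant times $|f^n|_S$. Hence a $C^1$-distorted diffeomorphism belongs to the set $\Diff^1_P([0,1])$ of those whose fixed points are all parabolic. Eynard-Bontemps and Navas asked about the converse \cite[Question 1]{EN24}.

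\medskip
\noindent{\bf Question 1.} Is parabolicity of the fixed points sufficient for $C^1$-distortion?
\medskip

Their main theorem gives a positive answer on a dense subset of $\Diff^1_P([0,1])$, consisting of diffeomorphisms conjugate to their powers. They also show that a generic element has no such conjugacy. Other families of distorted elements appear in \cite{Na21,DE22}. Eynard-Bontemps and Militon \cite{EM25} characterized distortion for $C^\infty$ diffeomorphisms that are compactly supported on the line, or that act on the circle with a periodic point. A version for the line in finite regularity, with a loss of derivatives, is given in \cite{EN26}. Both works record Question 1 as open, and both single out the germs at the endpoints as an additional obstacle on the closed interval.

\begin{thmintro}\label{t:all}
An element of $\Diff^1_+([0,1])$ is $C^1$-distorted if and only if all its fixed points are parabolic.
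\end{thmintro}

As observed in \cite{EN24}, it then follows from Cohen's work \cite{Co20} that Gromov's and Rosendal's notions of distortion agree in this group. Theorem \ref{t:all} is the case $L_n=n$ of a more precise result.

\begin{thmintro}\label{t:rate}
Let $f\in\Diff^1_+([0,1])$, and let $(L_n)$ be a nondecreasing sequence of positive numbers. The following are equivalent:
\begin{enumerate}
\item there is a finite set $S\subset\Diff^1_+([0,1])$ containing $f$ such that $|f^n|_S=o(L_n)$;
\item $\|\log Df^n\|_\infty=o(L_n)$.
\end{enumerate}
\end{thmintro}

For instance, Polterovich and Sodin \cite{PS04} proved that a $C^2$ diffeomorphism with only parabolic fixed points satisfies $\|\log Df^n\|_\infty=O(\log n)$. For \emph{every} such $f$ we can thus achieve $|f^n|_S=O(\omega_n\log n)$, with $\omega_n\to\infty$ as slowly as desired. Navas \cite{Na21} had reached this rate for specific examples. The factor $\omega_n$ cannot be removed in general, even for $C^\infty$ diffeomorphisms. This is shown in \S\ref{s:final}, where we also characterize the distorted elements among $C^1$ circle diffeomorphisms and among $C^1$ germs.

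\medskip
In higher regularity there is a further obstruction, introduced in \cite{Na23}. If $f$ is distorted in the group $\Diff^{1+bv}_+([0,1])$ of $C^1$ diffeomorphisms whose derivative has bounded variation, then its \emph{asymptotic variation}
$$V_\infty(f):=\lim_{n\to\infty}\frac{\var(\log Df^n)}{n}$$
vanishes. The next question is \cite[Question 2]{EN24}.

\medskip
\noindent{\bf Question 2.} For $\ell\ge2$ or $\ell=1+bv$, does $V_\infty(f)=0$ imply that a $C^\ell$ diffeomorphism $f$ is $C^\ell$-distorted?
\medskip

For $\ell=2$, this holds on a dense subset \cite[Theorem 4]{EN24}. It fails in general.

\begin{thmintro}\label{t:higher}
For each integer $\ell\ge2$, there is $f\in\Diff^\ell_+([0,1])$ with $V_\infty(f)=0$ that is $C^{\ell-1}$-conjugate to all its positive powers but is not $C^\ell$-distorted. There is also $f\in\Diff^{1+bv}_+([0,1])$ with $V_\infty(f)=0$ that is not $C^{1+bv}$-distorted.
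\end{thmintro}

A diffeomorphism conjugate to its square is distorted. So for all integers $1\le r<s$, some $C^s$ diffeomorphism of the interval is $C^r$-distorted but not $C^s$-distorted. This answers, for the interval, the question of \cite{Na21}, which was settled there for $r=1$ and is the subject of \cite{EN26}. We do not settle Question 2 for $\ell=\infty$.

\medskip
Several of our tools come from earlier work. Encoding a sequence of diffeomorphisms in a single one, and recovering each term by commutators, is the method of Calegari and Freedman \cite{CF06} and Avila \cite{Av08}; see \cite{LM18} for homeomorphisms of the line. Perfectness in class $C^1$ is due to Mather \cite{Ma75} and Tsuboi \cite{Ts89}. Lemma \ref{l:two} is a quantitative form of it, based on Tsuboi's idea of spreading ever smaller pieces over disjoint intervals. Lemma \ref{l:local} uses a displacement trick of Burago, Ivanov and Polterovich \cite{BIP08}. Commutators of homotheties and translations with slowly varying parameters already occur in \cite{Na21}.

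The main difficulty is that, near an endpoint, any finite set of generators is almost linear, so that a short word cannot compress anything. We overcome this by building, from the dynamics of $f$, short words that agree with $f^n$ outside sets of small relative size. These errors leave enough room to be encoded.

The tools are gathered in \S\ref{s:back}. In \S\ref{s:main}, Theorems \ref{t:all} and \ref{t:rate} are reduced to two propositions, which are proved in \S\ref{s:compact} and \S\ref{s:ends}. Theorem \ref{t:higher} is proved in \S\ref{s:higher}, independently of the rest.

\medskip
\noindent{\bf Some notation.} We write $G:=\Diff^1_+([0,1])$, and $G_c$ for the normal subgroup of elements that are the identity near $0$ and $1$. The \emph{norm} of a $C^1$ diffeomorphism is $\|g\|:=\sup|\log Dg|$. It is subadditive, and invariant under inversion and affine conjugacy. We put $\cj hg:=hgh^{-1}$ and $[g,h]:=ghg^{-1}h^{-1}$. A \emph{component} of $f$ is the closure of a connected component of $[0,1]\setminus\Fix(f)$. A countable family of numbers \emph{tends to $0$} if, for each $\eps>0$, only finitely many have modulus above $\eps$.

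For a sequence $(g_n)_{n\ge1}$ in a group $\Gamma$, we write
$$|g_n|\preceq L_n\quad\text{in }\Gamma$$
if there is a finite set $S\subset\Gamma$ such that all the $g_n$ lie in $\langle S\rangle$ and $|g_n|_S=O(L_n)$. Such bounds pass to homomorphic images, and add up under termwise products.

\section{Background: gluing, splitting and commutators in class $C^1$}\label{s:back}

Let $(B_k)$ be a countable family of compact intervals with disjoint interiors, which we call \emph{blocks}. Let $g_k$ be $C^1$ diffeomorphisms of $\R$ supported in $B_k$, with $\|g_k\|\to0$. Then $\sum(g_k-\id)$ converges in the $C^1$ sense on compact sets. Hence $\prod g_k$ is a $C^1$ diffeomorphism of norm $\sup\|g_k\|$, with derivative $1$ outside the interiors of the blocks. All infinite products below are of this kind.

Let $\cD$ be the group of $C^1$ diffeomorphisms of $\R$ supported in $[-1,1]$. Let $\cC$ be the group of countable families $\mathbf g=(g(k))_k$ in $\cD$ with $\|g(k)\|\to0$, and put $\|\mathbf g\|:=\sup\|g(k)\|$. Let $\cC_0\subset\cC$ consist of the families with finitely many nontrivial coordinates. Identifying each block affinely with $[-1,1]$, a family of blocks defines an action of $\cC$ by $C^1$ diffeomorphisms.

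We will often use the following remark. If $g,h$ are supported in an interval $V$ and $\hat g$ coincides with $g$ on $V$, then $\cj{\hat g}h=\cj gh$, so that
\begin{equation}\label{e:mask}
[\hat g,h]=[g,h]\qquad\text{and}\qquad[h,\hat g]=[h,g].
\end{equation}

\begin{lem}\label{l:split}
Let $g$ be a $C^1$ diffeomorphism of $\R$ supported in a compact interval $J$.
\begin{enumerate}
\item For each $M\ge1$, $g$ is a product of $M$ diffeomorphisms supported in $J$, of norm at most $2\|g\|/M$.
\item $g$ is a product of two diffeomorphisms $h$ supported in $J$, each satisfying $e^{\|h\|}-1\le(e^{\|g\|}-1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R:=\|g\|$ and $g_t:=(1-t)\,\id+tg$. Then $\|g_tg_s^{-1}\|=\sup|\log Dg_t-\log Dg_s|$. The quantity $\partial_t\log(1-t+td)$ is increasing in $d$ and vanishes at $d=1$. So for $d\in[e^{-R},e^R]$, its modulus is at most $D\theta(t)$, where
$$\theta(t):=\log(1-t+te^R)-\log(1-t+te^{-R}).$$
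Since $\theta$ increases from $0$ to $2R$ on $[0,1]$, a suitable subdivision proves the first item. For the second, take $g=(gg_{1/2}^{-1})g_{1/2}$. The derivatives of $g_{1/2}$ and $g_{1/2}g^{-1}$ have the form $(1+d)/2$ with $d\in[e^{-R},e^R]$, and $|\log\frac{1+d}2|\le\log\frac{1+e^R}2$.
\end{proof}

By a \emph{flow} we mean, until \S\ref{s:higher}, that of a compactly supported $C^\infty$ vector field $Z$. Its time-$s$ map has norm at most $|s|\sup|DZ|$.

Let $J\Subset V$ be compact intervals, meaning that $J$ lies in the interior of $V$. Choose an interval $U$ with $J\Subset U\Subset V$. Choose flows $a^s,b^s$, supported in an interval $V_0\Subset V$, that act on $U$ for $s\ge0$ as contracting homotheties centered at its two endpoints. If they are fast enough, then $J$, $a^1(U)$ and $b^1(U)$ are pairwise disjoint.

A \emph{ping-pong pair for $(J,V)$} is a pair $(A,B)$ of diffeomorphisms supported in $V$ that coincide on $U$ with such $a^1,b^1$. Each positive word $w$ in $A,B$ (possibly empty) is affine on $U$, and the intervals $w(J)\subset U$ are pairwise disjoint. We may take $A$ and $B$ to be \emph{commutators of time-one maps of flows supported in $V$}. Indeed, $[a^1,\zeta^1]$ and $[b^1,\zeta^1]$ will do if $\zeta^1$ moves $V_0$ off itself.

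\begin{lem}\label{l:two}
Let $(A,B)$ be a ping-pong pair for $(J,V)$. Every $C^1$ diffeomorphism $g$ supported in $J$ can be written $g=[A,u][v,B]$, with $u,v$ supported in $U$ and of norm at most $\|g\|$.
\end{lem}

\begin{proof}
Starting with $g_\emptyset:=g$, use the second item of Lemma \ref{l:split} to write $g_w=g_{Aw}g_{Bw}$ for every positive word $w$. Then $\|g_w\|\le\|g\|$ and $\|g_w\|\to0$. We can therefore define
$$\Phi:=\prod_w\cj w{g_w},\qquad\Phi_A:=\prod_w\cj w{g_{Aw}},\qquad\Phi_B:=\prod_w\cj w{g_{Bw}}.$$
Looking at each $w(J)$ gives $\Phi=\Phi_A\Phi_B$. Sorting the words by their first letter gives $\Phi=\cj A{\Phi_A}\cdot g\cdot\cj B{\Phi_B}$. Hence $g=[A,\Phi_A^{-1}][\Phi_B,B]$.
\end{proof}

Near the endpoints, we will need all the entries of the commutators to be small.

\begin{lem}\label{l:local}
Let $V$ be a compact interval centered at $0$, and let $\eta>0$. There are $\delta>0$ and $T,Y$ supported in $V$, of norm at most $\eta$, with the following property. Every $g$ supported in $[-\delta,\delta]$ with $\|g\|\le\delta$ can be written $g=[\Theta,T][X,Y]$, with $\Theta,X$ supported in $V$ and of norm at most $\eta$.
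\end{lem}

\begin{proof}
Take flows $a^s,b^s$ as above for $[-\frac12,\frac12]\Subset[-1,1]$. Choose $K$ so that $\alpha:=a^{1/K}$ and $\beta:=b^{1/K}$ have norm at most $\eta$. Choose $T$ supported in $V$ with $\|T\|\le\eta$, and $\rho>0$, so that the maps $T^i$, $0\le i\le2K$, translate $[-\rho,\rho]$ onto pairwise disjoint subintervals of $V$. (A small time of a flow that is constant near $0$ will do.) Rescale $a^s,b^s$ by $\rho$, which does not change norms, and let $\delta:=\min\{\rho/2,\eta/4K\}$.

For $g$ as in the statement, Lemma \ref{l:two} and telescoping give
$$g=[\alpha^K,u][v,\beta^K]=[\cj{\alpha^K}u,\alpha^{-1}]\cdots[\cj\alpha u,\alpha^{-1}]\cdot[v,\beta]\cdots[\cj{\beta^{K-1}}v,\beta].$$
Write this as $c_1\cdots c_{2K}$ with $c_i=[x_i,y_i]$. The $y_i$ do not depend on $g$. Both $x_i$ and $\cj{y_i}{x_i}$ are affine conjugates of $u$ or $v$, so $\|x_i\|\le\delta$ and $\|c_i\|\le2\delta$. Put $d_i:=c_{i+1}\cdots c_{2K}$, with $d_{2K}:=\id$, and
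$$\Theta:=\prod_{i=0}^{2K-1}\cj{T^i}{d_i},\qquad X:=\prod_{i=1}^{2K}\cj{T^i}{x_i},\qquad Y:=\prod_{i=1}^{2K}\cj{T^i}{y_i}.$$
These have norm at most $\eta$. Since $d_0=g$ and $d_id_{i-1}^{-1}=c_i^{-1}$, we get $[\Theta,T]=g\prod_i\cj{T^i}{c_i^{-1}}=g[X,Y]^{-1}$.
\end{proof}

\section{A proof of Theorems \ref{t:all} and \ref{t:rate}}\label{s:main}

The proof has two independent steps. The first deals with the endpoints, and the second with the remaining error, whose support may come arbitrarily close to them.

\begin{prop}\label{p:ends}
If $f\in\Diff^1_P([0,1])$, then $|f^n|\preceq\log(n+1)$ in $G/G_c$.
\end{prop}

\begin{prop}\label{p:compact}
Let $(g_n)$ be any sequence in $G_c$, and let $\omega_n\ge1$ tend to infinity. Then $|g_n|\preceq\omega_n\big(\|g_n\|+\log(n+1)\big)$ in $G$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:rate} assuming these propositions]
The first condition implies the second by subadditivity of the norm. Assume the second, with $f\ne\id$. If $f$ has a hyperbolic fixed point, then $n=O(\|f^n\|)=o(L_n)$, and $S=\{f\}$ works. So let $f\in\Diff^1_P([0,1])$.

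Let $J$ be a fundamental domain of $f$. Its iterates have disjoint interiors, so for each $n$ there is $1\le j\le n$ with $|f^j(J)|\le1/n$. Then $\|f^j\|\ge\log(n|J|)$. As $(L_n)$ is nondecreasing and $\|f^j\|=o(L_j)$, it follows that $L_n\to\infty$ and $\log n=o(L_n)$. Therefore
$$a_n:=\|f^n\|+\log(n+1)=o(L_n).$$
By Proposition \ref{p:ends}, $f^n=w_ng_n$ with $|w_n|\preceq\log(n+1)$ in $G$ and $g_n\in G_c$. In particular $\|g_n\|=O(a_n)$. Proposition \ref{p:compact}, with $\omega_n:=\max\{1,\sqrt{L_n/a_n}\}$, gives $|f^n|\preceq\omega_na_n=o(L_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Let $f\in\Diff^1_P([0,1])$. Every invariant probability measure is carried by $\Fix(f)$, where $\log Df=0$. Hence the Birkhoff averages of $\log Df$ tend to $0$ uniformly, that is, $\|f^n\|=o(n)$. Apply Theorem \ref{t:rate} with $L_n=n$. The converse was explained in the introduction.
\end{proof}

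\section{Away from the endpoints: a proof of Proposition \ref{p:compact}}\label{s:compact}

We first establish a version of the proposition in $\cC$. We then conjugate $g_n$, at a small cost, into a fixed family of blocks.

\begin{lem}\label{l:store}
Let $(\mathbf h_m)$ be a sequence in $\cC_0$ with all coordinates supported in $J:=[-\frac34,\frac34]$, and let $\omega_m\ge1$ tend to infinity. Then $|\mathbf h_m|\preceq\omega_m\big(\|\mathbf h_m\|+\log(m+1)\big)$ in $\cC$.
\end{lem}

\subsection{Encoding a sequence: a proof of Lemma \ref{l:store}}

Fix intervals $J\Subset J'\Subset J''\Subset[-1,1]$. Fix ping-pong pairs $(A,B)$ for $(J,J')$ and $(A',B')$ for $(J',J'')$, made of commutators of time-one maps of flows supported in $J''$.

\begin{claim}\label{c:trunc}
Index $\cC$ by $\{1,2,\ldots\}$, and let $g$ be one of $A,B,A',B'$. The elements $(g,\ldots,g,\id,\id,\ldots)$ all lie in one finitely generated subgroup of $\cC$.
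\end{claim}

\begin{proof}
Write $g=[\xi^1,\zeta^1]$. Choose a flow $\theta^s$ supported in $[-1,1]$ such that $\theta^s(J'')$ is disjoint from $J''$ for $|s|\ge1$. Define $\mathbf t,\mathbf x,\mathbf y\in\cC$ by
$$t(k):=\theta^{2^{-k}},\qquad x(k):=\xi^{1/k},\qquad y(k):=\cj{\theta^{-2}}{\zeta^{1/k}}.$$
The $k$-th coordinate of $\mathbf t^{2^{r+1}}\mathbf y^r\mathbf t^{-2^{r+1}}$ is $\cj{\theta^s}{\zeta^{r/k}}$, with $s=2^{r+1-k}-2$. Here $s=0$ if $k=r$, and $|s|\ge1$ otherwise. So the commutator of $\mathbf x^r$ with this element is $g$ in coordinate $r$ and $\id$ elsewhere. Take finite products of these commutators.
\end{proof}

Let $\Lambda(r)\ge1$ be a nondecreasing bound for the word-lengths of these four elements with $r$ nontrivial coordinates. This function is fixed once and for all. Let $r_m$ be the largest integer with $r_m\Lambda(r_m)\le\Lambda(1)\omega_m$, so that $r_m\to\infty$.

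Choose finite sets $\cK_1\subset\cK_2\subset\cdots$ exhausting the index set, so that $h_m(k)=\id$ for $k\notin\cK_{r_m}$. This is possible because each value of $r_m$ is taken finitely many times. Let $r(k)$ be the least $r$ with $k\in\cK_r$. Since $r(k)\to\infty$, the map $(g(r))_r\mapsto(g(r(k)))_k$ is a homomorphism with values in $\cC$. Denote by $\mathbf A_m$ the element equal to $A$ on $\cK_{r_m}$ and to $\id$ elsewhere, and define $\mathbf B_m,\mathbf A'_m,\mathbf B'_m$ likewise. By Claim \ref{c:trunc}, these have length at most $\Lambda(r_m)$ with respect to one finite subset of $\cC$.

By Lemma \ref{l:two}, $h_m(k)=[A,u_m(k)][v_m(k),B]$. Put $M_m:=r_m\lceil\|\mathbf h_m\|+1\rceil$. By Lemma \ref{l:split},
$$u_m(k)=\varphi_{m,1}(k)\cdots\varphi_{m,M_m}(k),$$
where the factors are supported in $J'$, have norm at most $2/r_m$, and are trivial if $h_m(k)$ is.

Let $w_m$ be the word obtained from the binary expansion of $m$ by replacing $0,1$ with $A',B'$. The words $\sigma_{m,i}:=(A')^iB'w_m$ are pairwise distinct, so the intervals $\sigma_{m,i}(J')$ are pairwise disjoint. Define
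$$\Phi(k):=\prod_m\prod_{i=1}^{M_m}\cj{\sigma_{m,i}}{\varphi_{m,i}(k)}.$$
Only those $m$ with $r_m\ge r(k)$ contribute. Hence $\|\Phi(k)\|\le2/r(k)$, and $\Phi\in\cC$.

Let $\mathbf w_m$ be the word $w_m$ evaluated on $\mathbf A'_m,\mathbf B'_m$, and put
$$\Psi_m:=(\mathbf B'_m\mathbf w_m)^{-1}\,\big((\mathbf A'_m)^{-1}\Phi\big)^{M_m}\,(\mathbf A'_m)^{M_m}\,(\mathbf B'_m\mathbf w_m).$$
For $k\in\cK_{r_m}$, telescoping gives $\Psi_m(k)=\prod_{i=1}^{M_m}\sigma_{m,i}^{-1}\Phi(k)\sigma_{m,i}$, with $i$ increasing from left to right. This coincides with $u_m(k)$ on $J'$. Construct $\Psi'_m$ in the same way from the $v_m(k)$, using one more generator. Then
$$\mathbf h_m=[\mathbf A_m,\Psi_m]\,[\Psi'_m,\mathbf B_m].$$
Indeed, this follows from \eqref{e:mask} on $\cK_{r_m}$, and both sides are trivial elsewhere. The right-hand side has length $O\big(\Lambda(r_m)(M_m+\log(m+1))\big)$, which proves Lemma \ref{l:store}. \qed

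\subsection{Sweeping the support into blocks: end of the proof}

In this subsection we identify $(0,1)$ with $\R$ by $t=\log\frac x{1-x}$, and compute derivatives and norms in the coordinate $t$. The function $\log(dx/dt)$ is $1$-Lipschitz in $t$. This has two consequences.

First, an element of $G$ whose original norm is $N$ moves points by at most $2N$, and has norm at most $3N$ in the new coordinate. (For the displacement, note that $g(x)/x$ and $(1-g(x))/(1-x)$ lie in $[e^{-N},e^N]$.) Second, a $C^1$ diffeomorphism $g$ of $\R$ such that $g-\id$ and $\log Dg$ tend to $0$ at infinity defines an element of $G$. Thus the blocks $[k-1,k+1]$ with $k$ even, and those with $k$ odd, define two homomorphisms $\cC\to G$. The unit translation $\tau$ also lies in $G$, being a M\"obius map in $x$.

Let $R_n$ be $1$ plus three times the original norm of $g_n$. Let $E_n$ be the power of $2$ with $16R_n\le E_n<32R_n$. Call a compactly supported diffeomorphism \emph{$E$-gapped} if it is the identity on $[m,m+\frac12]$ for all $m\in E\Z$.

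\medskip
\noindent{\bf Step 1.} Reduction to gapped diffeomorphisms.
\medskip

We drop the index $n$. For each $m\in E\Z$ such that $g$ is not the identity on $[m,m+\frac12]$, let $\hat g:=g$ on that interval. Extend $\hat g$ to $[m-\frac E4,m+\frac E4]$ so that it fixes the endpoints with derivative $1$. Each of the two intervals to be filled has length at least $3R$, and its length must change by at most $R$. We can therefore keep $|\log D\hat g|\le R$, by taking the derivative constant except very near the ends. Let $\hat g:=\id$ elsewhere.

Both $\hat g^{-1}g$ and $\tau^{-E/2}\hat g\tau^{E/2}$ are $E$-gapped, of norm at most $2R$. As $\tau^{E/2}$ has word-length $O(R)$, we may assume from now on that $g_n$ is $E_n$-gapped and $\|g_n\|\le2R_n$.

\medskip
\noindent{\bf Step 2.} Construction of the conjugating maps.
\medskip

Fix a smooth diffeomorphism $\pi$ supported in $[-\frac34,\frac34]$ with $\pi(-\frac12)=\frac12$. Put $r_n:=\lfloor\sqrt{\omega_n}\rfloor$. Choose numbers $N_r$ so that $g_n$ is supported in $[-N_r+E_n,N_r-E_n]$ whenever $r_n=r$. With $\nu$ denoting the $2$-adic valuation, define
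$$p_{i,r}:=\prod_{0<|k|\le N_r,\ \nu(k)=i}\cj{\tau^k}\pi\qquad(i\ge0,\ r\ge1).$$
This comes from $\cC_0$, through the odd blocks if $i=0$ and through the even ones otherwise. Enumerate the pairs $(i,r)$ by $m=2^i(2r-1)$, and apply Lemma \ref{l:store} to each family of blocks with the weights $1+\log m$. We obtain a finite subset of $G$ for which $p_{i,r}$ has length $O((i+1)^2r^2)$. Now put
$$c_n:=p_{\nu(E_n-1),r_n}\cdots p_{\nu(2),r_n}\,p_{\nu(1),r_n}.$$
Exactly $2^{-i-1}E_n$ of the factors have first index $i$, for $2^i<E_n$. Since $\sum(i+1)^22^{-i}$ converges,
$$|c_n|\preceq r_n^2E_n=O(\omega_nR_n),\qquad\text{while}\qquad\|c_n\|\le E_n\|\pi\|=O(R_n).$$

\noindent{\bf Step 3.} Conclusion.
\medskip

Let $m\in E_n\Z$ be such that $[m,m+E_n]$ meets the support of $g_n$. For $1\le a<E_n$ we have $\nu(m+a)=\nu(a)$. So the $a$-th factor of $c_n$ from the right sends $m+a-\frac12$ to $m+a+\frac12$. All the factors fix $m+E_n$. Hence $c_n$ maps $[m+\frac12,m+E_n]$ onto $[m+E_n-\frac12,m+E_n]$.

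It follows that $\cj{c_n}{g_n}$ is supported in finitely many intervals $[k-\frac12,k]$ with $k$ even. Its norm is $O(R_n)$, so Lemma \ref{l:store} gives $|\cj{c_n}{g_n}|\preceq\omega_n(R_n+\log(n+1))$. Together with the bound on $c_n$, this proves Proposition \ref{p:compact}. \qed

\section{Near the endpoints: a proof of Proposition \ref{p:ends}}\label{s:ends}

We return to the coordinate $x$. Call a sequence $(g_n)$ in $G$ \emph{short} if $|g_n|\preceq\log(n+1)$ in $G/G_c$. Short sequences form a group under termwise multiplication, which contains the constant sequences. For an interval $B$, let $\rho B$ be the concentric interval of length $\rho|B|$.

\begin{defn}
Let $(B_k)$ be a family of blocks in $(0,1)$. An element $e\in G$ is \emph{thin} for this family if $\sup_{B_k}|\log De|\to0$ and $e$ is the identity outside $Z\cup\bigcup_k\rho_kB_k$, for some compact set $Z\subset(0,1)$ and some numbers $\rho_k\le\frac12$ tending to $0$.
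\end{defn}

\begin{lem}\label{l:thin}
A sequence of elements that are all thin for the same family of blocks is short.
\end{lem}

No uniformity along the sequence is required. To produce thin errors, we straighten $f$ along long pieces of orbits. Put $Q_p:=16^p$ and $M_p:=pQ_p$.

\begin{lem}\label{l:towers}
Let $f\in\Diff^1_P([0,1])$ be nontrivial. There is a locally finite tiling of $[0,1]\setminus\Fix(f)$ by compact intervals $\theta$, called \emph{towers}, each with a \emph{level} $p\ge1$ and a $C^1$ chart $\phi_\theta:[0,M_p]\to\theta$, such that:
\begin{enumerate}
\item $\phi_\theta(s+1)=f(\phi_\theta(s))$ for $0\le s\le M_p-1$;
\item there are finitely many towers of each level, and the levels of adjacent towers differ by at most $1$;
\item if $p\ge2$, then $\log|D\phi_\theta|$ stays within $1/p$ of a constant.
\end{enumerate}
\end{lem}

\subsection{Encoding thin errors: a proof of Lemma \ref{l:thin}}

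We may assume that the blocks are indexed by $k=1,2,\ldots$, a finite family being trivial. Since $|B_k|\to0$, the blocks meeting a given compact subset of $(0,1)$ stay in a compact subset of $(0,1)$. So, modulo $G_c$, the $n$-th element of the sequence comes from some $\mathbf e_n\in\cC$ whose coordinates $e_n(k)$ have supports shrinking to $\{0\}$ as $k\to\infty$. As $\cC_0$ is sent into $G_c$, it suffices to prove $|\mathbf e_n|\preceq\log(n+1)$ in $\cC/\cC_0$.

Fix $N\ge1$. Choose $s_0,s_1\in\cD$ of norm at most $1/N$ that are given on $[-\frac12,\frac12]$ by
$$s_0(x)=\lambda x,\qquad s_1(x)=\lambda x+\tfrac{1-\lambda}2,$$
where $\lambda<1$ is transcendental and close to $1$. For $n=\sum_{i=0}^ld_i2^i$ in binary, put $v_n:=s_{d_0}\cdots s_{d_l}$. This map is affine on $[-\frac12,\frac12]$, and the points $v_n(0)=\frac{1-\lambda}2\sum d_i\lambda^i$ are pairwise distinct. Choose $V\subset[-\frac12,\frac12]$ centered at $0$ so that $v_1(V),\ldots,v_N(V)$ are disjoint. Lemma \ref{l:local}, for $V$ and $\eta=1/N$, provides $\delta_N$, $T$ and $Y$.

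Suppose that $e_1,\ldots,e_N$ are supported in $[-\delta_N,\delta_N]$ and have norm at most $\delta_N$. Write $e_n=[\Theta_n,T][X_n,Y]$, and put $\Theta:=\prod_{n\le N}\cj{v_n}{\Theta_n}$ and $X:=\prod_{n\le N}\cj{v_n}{X_n}$. By \eqref{e:mask},
\begin{equation}\label{e:word}
e_n=[v_n^{-1}\Theta v_n,T]\,[v_n^{-1}Xv_n,Y]\qquad(n\le N).
\end{equation}
The six elements $s_0,s_1,T,Y,\Theta,X$ have norm at most $1/N$. The right-hand side is a word in them of length $O(\log(n+1))$, and this word does not depend on $N$.

In coordinate $k$, use the largest $N=N(k)\le k$ for which $e_1(k),\ldots,e_N(k)$ satisfy the assumption above. (If there is none, take six identity maps.) Then $N(k)\to\infty$, so we obtain six elements of $\cC$. For each $n$, equality \eqref{e:word} holds in all but finitely many coordinates. \qed

\subsection{Straightening the dynamics: a proof of Lemma \ref{l:towers}}

Let $I'$ be a component of $f$, or a subinterval of a component sharing an endpoint with it. Then $\eps(I'):=\sup_{I'}|\log Df|$ is positive. Let $\bar p(I')$ be the largest $p$ with $pM_p\,\eps(I')\le1$, or $1$ if there is none. Since the fixed points are parabolic and $Df$ is uniformly continuous, $\bar p(I')\to\infty$ as $|I'|\to0$.

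In each component $I$, choose an interior point and lay towers outwards from it in both directions. A tower of level $p$ consists of $M_p$ consecutive fundamental domains. The first tower on each side has level $\bar p(I)$. A tower of level $p$ is followed by one of level $\min\{p+1,\bar p(I')\}$, where $I'$ is the part of $I$ not yet covered on that side. On each side, the levels are nondecreasing and tend to infinity. Moreover, only finitely many components have $\bar p(I)$ below a given bound. This proves item 2. By construction, a tower $\theta$ of level $p\ge2$ satisfies $M_p\sup_\theta|\log Df|\le1/p$.

Let $\theta$ have endpoints $x$ and $f^{M_p}(x)$. Define $\phi_\theta$ on $[0,1]$ by $\phi_\theta(0)=x$, $\phi_\theta(1)=f(x)$ and $\log|D\phi_\theta(s)|=c+s\log Df(x)$, for the appropriate constant $c$. Extend it by item 1. The derivatives match at the integers, and $\big|\log|D\phi_\theta|-c\big|\le M_p\sup_\theta|\log Df|$. This proves item 3. \qed

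\subsection{A piecewise affine model: end of the proof}

Let $f\in\Diff^1_P([0,1])$ be nontrivial. Divide each tower of level $p$ into $p$ \emph{cells}, given in the chart by $[(j-1)Q_p,jQ_p]$ for $1\le j\le p$. Consecutive fundamental domains of $f$ have lengths in a ratio at most $e^{\|f\|}$. By items 2 and 3 of Lemma \ref{l:towers}, adjacent cells therefore have lengths in a bounded ratio, and so do adjacent towers.

We use two families of blocks. The first has one block centered at each endpoint of a tower, whose length is that of the shorter adjacent tower. The second is defined in the same way from the cells. Both families accumulate only on $\Fix(f)$. Hence $\sup_{B_k}|\log De|\to0$ for every $e\in G$ with derivative $1$ on $\Fix(f)$. For such an $e$, thinness is only a condition on the support.

We now define three diffeomorphisms $F,H,T$. They are the identity on $\Fix(f)$ and on the towers of level $p\le4$. For $p\ge5$, write $Q:=Q_p$ and $W:=12^p$, and choose smooth cutoff functions with values in $[0,1]$:
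\begin{itemize}
\item $\chi$ is supported in $(0,Q)$, equals $1$ on $[W,Q-W]$, and $|D\chi|\le2/W$;
\item $\tilde\chi$ is supported in $(0,M_p)$, equals $1$ on $[\sqrt p\,Q,M_p-\sqrt p\,Q]$, and $|D\tilde\chi|\le2/(\sqrt p\,Q)$.
\end{itemize}
On the $j$-th cell, use the coordinate $y=s-(j-1)Q$ and put $\beta_j:=2^{p+j}\in[2^p,4^p]$. Then:
\begin{itemize}
\item $F$ is, on the $j$-th cell, the time-$\beta_j$ map of $\chi(y)\,\partial_y$;
\item $H$ is, on the $j$-th cell, the time-$\log(1+1/\beta_j)$ map of $y\chi(y)\,\partial_y$;
\item $T$ is, on the whole tower, the time-$Q$ map of $-\tilde\chi(s)\,\partial_s$.
\end{itemize}
In the chart, their norms are at most $2\cdot3^{-p}$, $\ 2^{-p}\big(1+2(4/3)^p\big)$ and $2/\sqrt p$, respectively. Transport by $\phi_\theta$ adds at most $2/p$. These bounds tend to $0$, so $F,H,T$ belong to $G$ and have derivative $1$ on $\Fix(f)$.

\begin{claim}\label{c:F}
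The sequence $(F^n)$ is short.
\end{claim}

\begin{proof}
For $n=\sum_{i=0}^ld_i2^i$ in binary, put
$$w_n:=F^{d_0}TF^{d_1}T\cdots TF^{d_l}T^{-l}=\prod_{i=0}^l\cj{T^i}{F^{d_i}}.$$
The sequence $(w_n)$ is short. Suppose that the $j$-th cell of a tower is at distance at least $(\sqrt p+l)Q$ from both ends, in the chart. For $0\le i\le l$, the map $T^{-i}$ translates it onto the $(j+i)$-th cell. Since $\beta_{j+i}=2^i\beta_j$, we have $\cj{T^i}F=F^{2^i}$ on the $j$-th cell, and thus $w_n=F^n$ there.

Outside finitely many towers, $w_n^{-1}F^n$ is therefore supported within chart distance $(\sqrt p+l+1)Q$ of the ends of the towers. For fixed $n$, this is $o(M_p)$ as $p\to\infty$. So $w_n^{-1}F^n$ is thin for the first family of blocks, and Lemma \ref{l:thin} applies.
\end{proof}

\begin{claim}\label{c:H}
For each $n$, the element $e_n:=f^{-n}[H,F^n]$ is thin for the second family of blocks.
\end{claim}

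\begin{proof}
In a cell of level $p$, the flow defining $F^{\pm n}$ moves points by at most $n4^p$. The flow defining $H^{\pm1}$ moves them by at most $2^{-p}Q=8^p$. Let $p$ be so large that $2n4^p+2\cdot8^p<W$, and let $y\in[2W,Q-2W]$. All the trajectories involved in computing $[H,F^n](y)$ then stay where $\chi=1$. With $\lambda:=1+1/\beta_j$, we get
$$[H,F^n](y)=\lambda\big(\lambda^{-1}(y-n\beta_j)+n\beta_j\big)=y+n.$$
This is $f^n(y)$ read in the chart. Outside finitely many towers, $e_n$ is thus supported within chart distance $2W=o(Q)$ of the ends of the cells.
\end{proof}

By the two claims and Lemma \ref{l:thin}, the sequence $f^n=[H,F^n]\,e_n^{-1}$ is short. This proves Proposition \ref{p:ends}, and hence Theorems \ref{t:all} and \ref{t:rate}. \qed

\section{A proof of Theorem \ref{t:higher}}\label{s:higher}

Throughout this section, $t:=\log(1/x)$. The examples are time-one maps of vector fields, so their asymptotic variation is controlled by the following known fact (compare \cite{EN24}). We include a proof that covers the class $C^{1+bv}$.

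\begin{lem}\label{l:flow}
Let $X$ be a $C^1$ vector field on $[0,1]$, positive and smooth on $(0,1)$. Suppose that $DX$ has bounded variation, and that $X$ and $DX$ vanish at both endpoints. Then the time-one map $f$ is of class $C^{1+bv}$ and $V_\infty(f)=0$.
\end{lem}

\begin{proof}
Let $(f^s)$ be the flow and $\xi(s):=DX(f^s(\frac12))$. Then $\log Df^n(f^s(\frac12))=\int_s^{s+n}\xi$, so
$$\var(\log Df^n)=\int_\R|\xi(s+n)-\xi(s)|\,ds.$$
The function $\xi$ has bounded variation and tends to $0$ at infinity. For any $\eps>0$, it is thus the sum of a compactly supported continuous function $\xi_1$ and a function of variation at most $\eps$. The integral is then at most $2\|\xi_1\|_{L^1}+n\eps$.
\end{proof}

For integer $\ell$, the obstruction comes from the remainder in Taylor's formula.

\begin{prop}\label{p:obstruction}
Let $\ell\ge2$ be an integer and $f\in\Diff^\ell_+([0,1])$. Suppose that, as $x\to0$,
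$$f(x)=P(x)+x^\ell\varrho(t)+O(x^{\ell+1}),$$
where $P(x)=x+O(x^2)$ is a polynomial and $\varrho$ is a nonzero rational function vanishing at infinity. Then $f$ is not $C^\ell$-distorted.
\end{prop}

\subsection{A metabelian quotient: a proof of Proposition \ref{p:obstruction}}

For $g\in\Diff^\ell_+([0,1])$, let $P_g$ be its Taylor polynomial of degree $\ell$ at $0$. Put $r_g:=g-P_g$ and $\lambda_g:=Dg(0)$. We have $r_g=o(x^\ell)$, $Dr_g=o(x^{\ell-1})$ and $g(x)=\lambda_gx+O(x^2)$. Hence, modulo $O(x^{\ell+1})$,
$$P_g(h(x))\equiv P_{gh}(x)+\lambda_gr_h(x)\qquad\text{and}\qquad r_g(h(x))\equiv r_g(\lambda_hx).$$
Let $\mathcal V$ be the space of germs of functions at $0^+$, modulo $O(x^{\ell+1})$. The formula $(v\cdot\lambda)(x):=\lambda^{-1}v(\lambda x)$ makes it a module over the group ring $\mathcal R$ of $\R_+^*$ with real coefficients, which is an integral domain. By the congruences above, $c(g):=r_g/\lambda_g\in\mathcal V$ satisfies
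\begin{equation}\label{e:cocycle}
c(gh)=c(h)+c(g)\cdot\lambda_h.
\end{equation}

We claim that $c(f)=x^\ell\varrho(t)$ is not a torsion element. Its product by a nonzero element of $\mathcal R$ has the form $x^\ell\sum a_i\varrho(t-s_i)$, with $a_i\ne0$ and distinct real $s_i$. Take a pole $z$ of $\varrho$ with maximal real part. Then $z+\max s_i$ is a pole of exactly one term. So the sum is a nonzero rational function of $t$, and cannot be $O(x)=O(e^{-t})$. This proves the claim.

Consequently, there is an $\mathcal R$-linear map $\varphi$ from $\mathcal V$ to the fraction field of $\mathcal R$ with $\varphi(c(f))\ne0$. Let $S$ be a finite symmetric set containing $f$. Clearing denominators, we may assume that $\varphi(c(s))\in\mathcal R$ for all $s\in S$. By \eqref{e:cocycle}, the same holds on $\langle S\rangle$. Let $L(g)$ be the sum of the absolute values of the coefficients of $\varphi(c(g))$. Multiplication by $\lambda_h$ permutes coefficients, so $L$ is subadditive on $\langle S\rangle$. Since $\lambda_f=1$, we have $c(f^n)=n\,c(f)$. Thus
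$$0<nL(f)=L(f^n)\le|f^n|_S\max_{s\in S}L(s),$$
and $f$ is undistorted. \qed

\subsection{The examples}

Let $\ell\ge2$ be an integer. Choose an increasing smooth diffeomorphism $\psi:(0,1)\to\R$ with
$$\psi(x)=-\frac1x-\frac{x^{\ell-3}}t\ \text{ near }0,\qquad\psi(x)=\frac1{1-x}\ \text{ near }1.$$
Let $f:=\psi^{-1}\circ(\psi+1)$, the time-one map of $X:=1/D\psi$. Near $0$,
$$-\frac1\psi=\frac x{1+x^{\ell-2}/t},\qquad X=\frac{x^2}{1-x^{\ell-2}\rho(t)},\qquad\text{where }\rho(t):=\frac{\ell-3}t+\frac1{t^2}.$$
Consider the functions $\Xi(x,1/t)$ with $\Xi$ smooth near $(0,0)$ and $\Xi(x,0)=0$. They tend to $0$ with $x$, and form a class stable under $x\frac d{dx}$. So $x^k\,\Xi(x,1/t)$ is of class $C^k$, with vanishing $k$-jet at $0$.

This shows, on the one hand, that $-1/\psi$ is a $C^{\ell-1}$ local coordinate at $0$. Increasing affine maps of $\R$, conjugated by $\psi$, are therefore $C^{\ell-1}$ diffeomorphisms of $[0,1]$. In particular, $f$ is $C^{\ell-1}$-conjugate to all its positive powers. It shows, on the other hand, that $X$ is of class $C^\ell$. So $f\in\Diff^\ell_+([0,1])$, and $V_\infty(f)=0$ by Lemma \ref{l:flow}.

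Put $\varrho:=\rho$ if $\ell\ge3$, and $\varrho:=\rho/(1-\rho)$ if $\ell=2$. Then $X(x)/x^2=1+x^{\ell-2}\varrho(t)+O(x^{\ell-1})$. Since $f^s(x)=x+O(x^2)$ for $0\le s\le1$,
$$\frac1x-\frac1{f(x)}=\int_0^1\frac{X(f^s(x))}{f^s(x)^2}\,ds=1+x^{\ell-2}\varrho(t)+O(x^{\ell-1}).$$
Hence $f(x)=\frac x{1-x}+x^\ell\varrho(t)+O(x^{\ell+1})$. By Proposition \ref{p:obstruction}, $f$ is not $C^\ell$-distorted.

\medskip
It remains to treat the class $C^{1+bv}$. For $g$ in this class, put
$$u_g:=\log Dg-\log Dg(0),\qquad I_g(\delta):=\int_\delta^1u_g(x)\,\frac{dx}x.$$
We have $u_{gh}=u_h+u_g\circ h$. Let $\mu$ be the total variation measure of $u_g$, and $N:=\|h\|$. By Fubini's theorem,
$$\int_0^1|u_g(h(x))-u_g(x)|\,\frac{dx}x\le\int_0^1\mu\big([e^{-N}x,e^Nx]\big)\,\frac{dx}x\le2N\,\var(u_g).$$
So $g\mapsto I_g$ is a homomorphism into the real vector space of functions of $\delta$ modulo bounded ones. Composing with a linear form, we see that $g$ is undistorted whenever $I_g$ is unbounded.

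Take $X$ as in Lemma \ref{l:flow} with $X=x/t$ near $0$, where $DX=1/t+1/t^2$ is increasing. Its time-one map satisfies $V_\infty(f)=0$ and $u_f(x)=\int_0^1DX(f^s(x))\,ds\ge1/t$ near $0$. Since $\int_0dx/(xt)$ diverges, $I_f$ is unbounded. This completes the proof of Theorem \ref{t:higher}. \qed

\section{Some final remarks}\label{s:final}

Theorem \ref{t:rate} becomes false if $o$ is replaced by $O$. Indeed, take $f\in\Diff^1_P([0,1])$ of class $C^\infty$ with infinitely many components. Then $\|f^n\|=O(\log n)$ by \cite{PS04}, but we have the following.

\begin{prop}
If $f\in G$ has infinitely many components, then $\max_{j\le n}|f^j|_S/\log n\to\infty$ for every finite set $S\subset G$ containing $f$.
\end{prop}

\begin{proof}
Let $\omega$ be a concave nondecreasing modulus of continuity for the functions $\log Ds^{\pm1}$, $s\in S$. Take components $I_1,\ldots,I_P$ and fundamental domains $J_i\subset I_i$. For each $n$, there is $1\le j\le n$ with $\sum_i|f^j(J_i)|\le1/n$. On $I_i$, the function $Df^j$ takes the value $1$ and a value at most $1/(n|J_i|)$. So the oscillations of $\log Df^j$ on the $I_i$ add up to at least $P\log n-O(1)$. The images of the $I_i$ under any diffeomorphism have total length at most $1$. By the chain rule and concavity, the same sum is thus at most $|f^j|_S\,P\,\omega(1/P)$. The lower limit of the quotient is therefore at least $1/\omega(1/P)$, and $P$ is arbitrary.
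\end{proof}

On the circle there are no endpoints, and Lemma \ref{l:store} suffices. The last assertion below was known for $C^{1+bv}$ diffeomorphisms with irrational rotation number \cite[\S4]{Na21}.

\begin{prop}
For every sequence $(g_n)$ in $\Diff^1_+(\R/\Z)$ and all $\omega_n\ge1$ tending to infinity, $|g_n|\preceq\omega_n(\|g_n\|+\log(n+1))$. In particular, an element of this group is distorted if and only if it has no hyperbolic periodic point.
\end{prop}

\begin{proof}
Cut the circle at a point and regard it as a single block. Lemma \ref{l:store} then gives the bound for sequences supported in a fixed arc of length $\frac34$.

Let $I:=[0,\frac14]$. Suppose that $g(I)\subset I$, or that $g$ is a rotation by at most $\frac18$ in absolute value. Interpolating as in Step 1 of \S\ref{s:compact}, we find $\hat g$ supported in $[-\frac14,\frac12]$, equal to $g$ on $I$, with $\|\hat g\|\le\|g\|+1$. Then $\hat g^{-1}g$ is supported in $[\frac14,1]$. So the bound holds for sequences of such maps. Any diffeomorphism sends some arc of length $\frac14$ to an arc that is no longer. It is therefore a product of one map with $g(I)\subset I$, of the same norm, and eight small rotations. This proves the first assertion.

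If $f$ has no hyperbolic periodic point, then $\|f^n\|=o(n)$. For rational rotation number, this is because invariant measures are carried by periodic points. For irrational rotation number, unique ergodicity makes $\frac1n\log Df^n$ converge uniformly to a constant, which is $0$ since $\int Df^n=1$. The first assertion now shows that $f$ is distorted. The converse follows from the chain rule.
\end{proof}

We can also answer, in class $C^1$, the question about germs raised in \cite{EM25}. Real-analytic germs were known to be $C^1$-distorted when parabolic \cite[Proposition 6.3]{EN23}.

\begin{prop}
In the group of germs at $0$ of elements of $G$, a germ $f$ is distorted if and only if $Df(0)=1$. In that case, $|f^n|\preceq\log(n+1)$.
\end{prop}

\begin{proof}
Let $Df(0)=1$. Represent the germ by $f\in G$ that is the identity near $1$ and satisfies $|Df-1|\le\frac14$. Its hyperbolic fixed points $z_k$ are isolated in $\Fix(f)$, and accumulate only on parabolic ones. Choose blocks $B_k\subset(0,1)$ centered at the $z_k$ and containing no other fixed point. Then $\eps_k:=\sup_{B_k}|Df-1|\to0$.

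Let $\chi_k$ be smooth with values in $[0,1]$, equal to $0$ near $z_k$ and to $1$ outside $2^{-k}B_k$, with $|D\chi_k|\le4/|2^{-k}B_k|$. Define $f_1:=\id+\chi_k\cdot(f-\id)$ on $B_k$, and $f_1:=f$ elsewhere. We have $|Df_1-1|\le3\eps_k$ on $B_k$, and $f_1\in\Diff^1_P([0,1])$. The element $f_1^{-n}f^n$ only moves points one of whose first $n$ iterates (counting the point itself) lies in some $2^{-k}B_k$. Such a point belongs to $e^{n\|f\|}2^{-k}B_k$, so $f_1^{-n}f^n$ is thin. Proposition \ref{p:ends} and Lemma \ref{l:thin} show that $(f^n)$ is short. The converse is clear.
\end{proof}

The obstruction of Proposition \ref{p:obstruction} depends on the remainder in Taylor's formula at the top order of differentiability, and gives nothing in class $C^\infty$. The remaining case of Question 2 includes the following problem, in the spirit of \cite[\S6]{EN23}.

\medskip
\noindent{\bf Question 3.} Is the germ $x\mapsto x+x^2$ distorted in the group of germs of $C^\infty$ diffeomorphisms at the origin?

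\end{document}
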